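\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SExt}{SExt_M}
\newcommand{\smExt}{smod\text{-}SExt_M}
\newcommand{\ccExt}{cc\text{-}SExt_M}
\newcommand{\Smod}{\mathcal{S}mod_M}
\newcommand{\cSmod}{c\text{-}\mathcal{S}mod_M}
\newcommand{\CMon}{\mathbf{CMon}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[The direction functor via transversals]{The direction functor for Schreier
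extensions via transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambra, Montoli and Rodelo proved that the direction functor for Schreier extensions of
monoids is a conservative, product preserving cofibration, whose fibres are therefore
symmetric monoidal. We give a short, self-contained proof of this theorem, with or without
cancellativity of the kernels. It rests on one observation: a morphism of extensions with
prescribed restriction to the kernels amounts to a transversal of its codomain with
prescribed factor set. The same observation identifies the connected components of the
fibres with Patchkoria's cohomology monoid $\mathcal{H}^2$. We also show that his other
cohomology monoid $H^2$ cannot take the place of $\mathcal{H}^2$ here, even for
cancellative kernels.
\end{abstract}

\maketitle

\section{Introduction}

An extension of a group $G$ with abelian kernel $A$ makes $A$ into a $G$-module, and the
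extensions giving a fixed module are classified by $H^2(G,A)$. The classical proof chooses
a set-theoretic section and records its failure to be a homomorphism by a factor set
\cite[Chapter IV]{ML}. Bourn \cite{Bourn} gave a categorical account of the addition in
$H^2(G,A)$. The passage from an extension to its module is an instance of his
\emph{direction functor}, and the Baer sum exists because this functor is a conservative
cofibration which preserves finite products.

For monoids, factor sets are available for the Schreier extensions of R\'edei
\cite{Redei}. Patchkoria used them to classify the Schreier extensions of a monoid $M$
inducing a given $M$-semimodule $K$ by a commutative monoid $\mathcal{H}^2(M,K)$; see
\cite{P}, where a second cohomology monoid $H^2(M,K)$ is studied too. Ambra, Montoli and
Rodelo \cite{AMR} then carried Bourn's approach over to this setting. They consider the
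functor
\[ D\colon \smExt\longrightarrow\Smod \]
which sends an extension to the semimodule it induces, and its restriction
\[ d\colon \ccExt\longrightarrow\cSmod \]
to cancellative kernels. Their main theorem \cite[Section 7]{AMR} says that $D$ and $d$ are
cofibrations, which moreover are conservative and preserve finite products. It follows that
the fibre over $K$ is symmetric monoidal, with $\mathcal{H}^2(M,K)$ as its monoid of
connected components.

The proof in \cite{AMR} uses the pushforward construction of \cite[Proposition 4.7]{P},
which for group kernels is found in \cite{MMS}. One takes a quotient of a semidirect
product, describes the congruence explicitly, computes the kernel, the representatives and
the action of the quotient, and then verifies a universal property. Conservativity comes
from a Short Five Lemma, and the link with cohomology from Patchkoria's classification
theorem.

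In the present paper the cofibration property, conservativity and the classification are
all read off from a single bijection (Proposition~\ref{prop:key}). If $\E$ has a transversal
with factor set $c$, then the morphisms $\E\to\E'$ which restrict to $\alpha$ on the kernels
correspond to the transversals of $\E'$ with factor set $\alpha c$. The two sets of
morphisms compared in the definition of a cocartesian arrow thus become one and the same
set, and no universal property remains to be checked. A lifting of $\alpha$ is obtained by
taking any extension with factor set $\alpha c$. The proof of the main theorem
(Sections~\ref{sec:ext}--\ref{sec:main}) uses no quotient monoid, no Short Five Lemma and
no result from the literature. The remaining sections are complements to it. In
Section~\ref{sec:chasles} we recover the description of $d$ by the Chasles relation and
internal monoids, and in Appendix~\ref{app} its behaviour on monomorphisms and regular
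epimorphisms.

The ingredients are classical, and we claim only the way they are put together. The material
of Section~\ref{sec:ext}, Lemma~\ref{lem:cocycle} and the classification by
$\mathcal{H}^2$ can be found in \cite{P,AMR}. Manuell \cite{Manuell} and Pirashvili
\cite{Pir1} describe Schreier extensions and their morphisms by lax actions and
transformations between them; Proposition~\ref{prop:key} is a form of that description in
which no transversal of the codomain is fixed in advance. The passage from a cofibration to
monoidal fibres is Bourn's \cite[Theorem 9]{Bourn} (see also \cite{CMM}). For coextensions
of commutative monoids, pushforwards, Baer sums and a description by cocycles were recently
developed in \cite{Pir2}.

One assertion of \cite{AMR} is not reproved, because it is false as stated. At the end of
Section 7 of that paper, the connected components over a cancellative $K$ are identified
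also with $H^2(M,K)$. For $M$ cyclic of order two and $K=\mathbb{N}$, however, they form the
monoid $\mathbb{N}$, whereas $H^2(M,K)\cong\mathbb{Z}/2$. The corrected statement is proved
in Section~\ref{sec:H2}.

\section{Schreier extensions and their induced actions}\label{sec:ext}

We fix a multiplicatively written monoid $M$. An \emph{extension} of $M$ is a sequence
\[ \E\colon K\rightarrowtail X\xrightarrow{\ f\ }M, \]
where $f$ is a surjective monoid homomorphism with kernel $K$; the injection
$K\rightarrowtail X$ is left out of the notation. We write $K$ and $X$ additively, although
$X$ need not be commutative, and we denote by $U(K)$ the group of invertible elements of
$K$. The constituents of $\E'$ are called $K'$, $X'$, $f'$.

\begin{definition}[\cite{Redei,P}]
An element $u\in f^{-1}(m)$ is a \emph{representative} of $m$ if the map
$K\to f^{-1}(m)$, $a\mapsto a+u$, is bijective. We call $\E$ a \emph{Schreier extension} if
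every $m\in M$ has a representative. A \emph{morphism} $\varphi\colon\E\to\E'$ of Schreier
extensions is a homomorphism $\varphi\colon X\to X'$ which satisfies $f'\varphi=f$ and sends
representatives to representatives. The resulting category is denoted by $\SExt$.
\end{definition}

In particular, $0$ is a representative of $1$, and a representative $u$ can be
\emph{cancelled}: for $a,b\in K$, the equality $a+u=b+u$ implies $a=b$.

\begin{lemma}\label{lem:rep}
Let $u$ be a representative and $a\in K$. Then $a+u$ is a representative if and only if
$a\in U(K)$.
\end{lemma}

\begin{proof}
The element $a+u$ is a representative exactly when $b\mapsto b+a$ is a bijection of $K$.
This is so if $a$ is invertible. Conversely, surjectivity gives $b$ with $b+a=0$; then
$(a+b)+a=0+a$, and injectivity gives $a+b=0$.
\end{proof}

An \emph{$M$-semimodule} is a commutative monoid $K$ with an action $(m,a)\mapsto m\ast a$
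of $M$ by monoid endomorphisms. Semimodules and equivariant homomorphisms form a category
$\Smod$, and the cancellative ones form a full subcategory $\cSmod$.

\begin{lemma}\label{lem:action}
Let $\E$ be a Schreier extension with $K$ commutative. There is a unique map
$\ast\colon M\times K\to K$ such that
\begin{equation}\label{eq:action}
x+a=f(x)\ast a+x\qquad(x\in X,\ a\in K).
\end{equation}
Each $m\ast(-)$ is an endomorphism of $K$, and $1\ast(-)$ is the identity. If $K$ is
cancellative, then every $x\in X$ can be cancelled and $\ast$ is an action.
\end{lemma}

\begin{proof}
Let $u$ be a representative of $m$. The equation $u+a=m\ast a+u$ has a unique solution
$m\ast a\in K$, and for $x=b+u$ we get $x+a=b+m\ast a+u=m\ast a+x$. Cancelling $u$ in
$u+0=0+u$ and in $u+a+b=m\ast a+m\ast b+u$ shows that $m\ast(-)$ is an endomorphism, and
$u=0$ gives $1\ast a=a$. If $K$ is cancellative, any $x=b+u$ can be cancelled, by
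cancelling first $u$ and then $b$. For $x\in f^{-1}(m)$ and $y\in f^{-1}(n)$ we may then
cancel $x+y$ in
\begin{equation}\label{eq:comp}
(mn)\ast a+x+y=x+y+a=m\ast(n\ast a)+x+y,
\end{equation}
which gives the remaining axiom.
\end{proof}

As in \cite{AMR}, let $\smExt\subseteq\SExt$ be the full subcategory of the extensions for
which $K$ is commutative and $\ast$ is an action, and let $\ccExt\subseteq\smExt$ be the
full subcategory of those for which $K$ is also cancellative. A morphism $\varphi$ of
$\smExt$ restricts to a homomorphism $\alpha\colon K\to K'$. If $u$ is a representative of
$m$, then
\[ \alpha(m\ast a)+\varphi(u)=\varphi(u+a)=m\ast\alpha(a)+\varphi(u), \]
and cancelling $\varphi(u)$ shows that $\alpha$ is equivariant. Setting $D\E=(K,\ast)$ and
$D\varphi=\alpha$, we obtain the \emph{direction functors}
\[ D\colon\smExt\to\Smod,\qquad d=D|_{\ccExt}\colon\ccExt\to\cSmod. \]
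We say that $\varphi$ lies \emph{over} $\alpha$, and we write $\Hom_\alpha(\E,\E')$ for the
set of morphisms $\E\to\E'$ over $\alpha$. From now on, extensions belong to $\smExt$ unless
otherwise stated.

\section{Morphisms as transversals}\label{sec:transversals}

A \emph{transversal} of $\E$ is a map $u\colon M\to X$ such that each $u_m$ is a
representative of $m$ and $u_1=0$; one exists by the axiom of choice. Its \emph{factor set}
$c_u\colon M\times M\to K$ is defined by $u_m+u_n=c_u(m,n)+u_{mn}$. Every element of $X$ is
uniquely of the form $a+u_m$, and \eqref{eq:action} gives
\begin{equation}\label{eq:sum}
(a+u_m)+(b+u_n)=\big(a+m\ast b+c_u(m,n)\big)+u_{mn}.
\end{equation}
A \emph{cocycle} with values in a semimodule $K$ is a map $c\colon M\times M\to K$ such that
$c(1,m)=0=c(m,1)$ and
\begin{equation}\label{eq:cocycle}
c(m,n)+c(mn,p)=m\ast c(n,p)+c(m,np).
\end{equation}

\begin{lemma}\label{lem:cocycle}
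Every factor set is a cocycle. Every cocycle $c$ with values in $K$ is the factor set of a
transversal of an extension $\E_c$ with $D\E_c=K$.
\end{lemma}

\begin{proof}
For any map $c\colon M\times M\to K$, consider on $K\times M$ the operation
\[ (a,m)+(b,n)=\big(a+m\ast b+c(m,n),\,mn\big). \]
The first coordinates of the two bracketings of $(a,m)+(b,n)+(e,p)$ are the two sides of
\eqref{eq:cocycle}, each increased by $a+m\ast b+(mn)\ast e$. So the operation is
associative if and only if \eqref{eq:cocycle} holds. For $c=c_u$ it is associative by
\eqref{eq:sum}, and $u_1=0$ gives $c_u(1,m)=0=c_u(m,1)$.

Conversely, a cocycle $c$ yields a monoid with neutral element $(0,1)$, whose projection to
$M$ has kernel $a\mapsto(a,1)$. This is $\E_c$. Put $u_m=(0,m)$. The equalities
\[ (a,1)+u_m=(a,m),\qquad u_m+(a,1)=(m\ast a,m),\qquad u_m+u_n=(c(m,n),mn) \]
show in turn that $u$ is a transversal, that the induced action is the given one, and that
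$c_u=c$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $u$ be a transversal of $\E$ and let $\alpha\colon D\E\to D\E'$ be a morphism of
semimodules. Then $\varphi\mapsto\varphi u$ is a bijection
\[ \Hom_\alpha(\E,\E')\ \cong\ \{\text{transversals $v$ of $\E'$ with $c_v=\alpha c_u$}\}. \]
\end{proposition}

\begin{proof}
If $\varphi$ lies over $\alpha$, then $v=\varphi u$ is a transversal, and applying $\varphi$
to the definition of $c_u$ gives $c_v=\alpha c_u$. Moreover $v$ determines $\varphi$, since
\begin{equation}\label{eq:phi}
\varphi(a+u_m)=\alpha(a)+v_m.
\end{equation}
Conversely, given $v$ with $c_v=\alpha c_u$, formula \eqref{eq:phi} defines a map
$\varphi\colon X\to X'$ which extends $\alpha$ and satisfies $f'\varphi=f$ and
$\varphi u=v$. It is a homomorphism by \eqref{eq:sum}, applied in $\E$ and in $\E'$, because
\[ \alpha\big(a+m\ast b+c_u(m,n)\big)=\alpha(a)+m\ast\alpha(b)+c_v(m,n). \]
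It preserves representatives by Lemma~\ref{lem:rep}, because
$\alpha(U(K))\subseteq U(K')$.
\end{proof}

\section{Properties of the direction functor}\label{sec:main}

Recall that $\varphi\colon\E\to\E'$ over $\alpha$ is \emph{cocartesian} if, for every $\E''$
and every $\beta\colon D\E'\to D\E''$, the map
\begin{equation}\label{eq:cocart}
\Hom_\beta(\E',\E'')\longrightarrow\Hom_{\beta\alpha}(\E,\E''),\qquad
\psi\mapsto\psi\varphi,
\end{equation}
is bijective. To say that $D$ is a \emph{cofibration} means that, for every $\E$, each
$\alpha\colon D\E\to K'$ has a cocartesian lifting with domain $\E$.

\begin{theorem}\label{thm:main}
The functors $D$ and $d$ are conservative cofibrations and preserve finite products. Every
morphism in their domains is cocartesian.
\end{theorem}

\begin{proof}
Fix an extension $\E$ and a transversal $u$ of it, with factor set $c$.

\emph{Every morphism is cocartesian.} Let $\varphi\colon\E\to\E'$ lie over $\alpha$, so that
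$\varphi u$ is a transversal with factor set $\alpha c$. By Proposition~\ref{prop:key},
composition with $\varphi u$ and composition with $u$ identify the domain and the codomain
of \eqref{eq:cocart}, respectively, with the set of transversals of $\E''$ having factor set
$\beta\alpha c$. Under these identifications \eqref{eq:cocart} is the identity map.

\emph{Liftings exist.} Given $\alpha\colon D\E\to K'$, the map $\alpha c$ is a cocycle with
values in $K'$. The extension $\E_{\alpha c}$ has a transversal with this factor set, so
Proposition~\ref{prop:key} provides a morphism $\E\to\E_{\alpha c}$ over $\alpha$.

\emph{Conservativity.} Let $\varphi$ lie over an isomorphism $\alpha$. By \eqref{eq:cocart}
there is $\psi$ over $\alpha^{-1}$ with $\psi\varphi=id$. Both $\varphi\psi$ and $id$ lie
over the identity, and $\varphi\psi\varphi=\varphi$, so $\varphi\psi=id$ by
\eqref{eq:cocart} again.

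\emph{Products.} The extension $\one\colon 0\rightarrowtail M\xrightarrow{=}M$, in which all
elements are representatives, is terminal, and $D\one=0$. The pullback $X\times_MX'\to M$
has kernel $K\times K'$ and fibres $f^{-1}(m)\times f'^{-1}(m)$. Hence its representatives
are exactly the pairs of representatives, and \eqref{eq:action} holds componentwise. It is
therefore the product $\E\times\E'$, and its direction is $D\E\times D\E'$.

Finally, $\ccExt$ is the full inverse image under $D$ of $\cSmod$, which is closed under
finite products. So all these properties pass to $d$.
\end{proof}

Fix a semimodule $K$. The fibre $D^{-1}(K)$ is a groupoid, by conservativity, and it equals
$d^{-1}(K)$ when $K$ is cancellative. For $\E,\E'$ in the fibre, choose liftings
\[ \mu\colon\E\times\E'\to\E\otimes\E'\quad\text{of}\quad +\colon K\times K\to K,
\qquad\iota\colon\one\to\I\quad\text{of}\quad 0\to K. \]
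They are unique up to a unique compatible isomorphism in the fibre, and $\E\otimes\E'$ is
the \emph{Baer sum} of \cite{AMR}. The next proof is the usual one
(cf.~\cite[Theorem 9]{Bourn}).

\begin{corollary}\label{cor:monoidal}
The Baer sum and the unit $\I$ make $D^{-1}(K)$ a symmetric monoidal groupoid.
\end{corollary}

\begin{proof}
For morphisms $\varphi,\varphi'$ of the fibre, let $\varphi\otimes\varphi'$ be the unique
morphism of the fibre with $(\varphi\otimes\varphi')\mu=\mu(\varphi\times\varphi')$. By
uniqueness, $\otimes$ is a functor.

Let $T$ be a bracketed tensor expression in the variables $\E_1,\dots,\E_n$, each occurring
once, in any order and possibly with copies of $\I$ inserted. Products and composites of
$\mu$ and $\iota$ give a natural morphism $\mu_T\colon\E_1\times\dots\times\E_n\to T$, which
lies over the sum $K^n\to K$ whatever $T$ is. As $\mu_T$ is cocartesian, for any two such
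expressions there is a unique $\theta_{T,T'}\colon T\to T'$ in the fibre with
$\theta_{T,T'}\mu_T=\mu_{T'}$. The associativity, unit and symmetry constraints are defined
to be the appropriate $\theta$'s. By uniqueness, the $\theta$'s are natural, include the
identities, and are stable under composition, tensoring and substitution of expressions for
variables. The two sides of any coherence axiom are thus the same $\theta_{T,T'}$.
\end{proof}

Let $\mathrm{SExt}(M,K)$ be the commutative monoid of connected components of $D^{-1}(K)$.
By definition \cite[Section 3]{P}, $\mathcal{H}^2(M,K)$ is the monoid of cocycles under
pointwise addition, where $c$ is identified with $c+\delta g$ for all $g\colon M\to U(K)$
with $g(1)=0$; here $\delta g(m,n)=g(m)+m\ast g(n)-g(mn)$.

\begin{corollary}\label{cor:H}
Taking factor sets gives an isomorphism of monoids
$\mathrm{SExt}(M,K)\cong\mathcal{H}^2(M,K)$.
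\end{corollary}

\begin{proof}
Let $u$ be a transversal of $\E$. By Lemma~\ref{lem:rep}, the transversals of $\E$ are the
maps $v_m=g(m)+u_m$ with $g$ as above, and $c_v=c_u+\delta g$ by \eqref{eq:sum}. So the
factor sets of $\E$ form exactly one class in $\mathcal{H}^2(M,K)$, and every class arises
by Lemma~\ref{lem:cocycle}. By Proposition~\ref{prop:key}, there is a morphism $\E\to\E'$ in
the fibre if and only if $c_u$ is a factor set of $\E'$, that is, if and only if the two
classes agree.

If $u'$ is a transversal of $\E'$, the transversal $(u,u')$ of $\E\times\E'$ has factor set
$(c_u,c_{u'})$, so its image under $\mu$ has factor set $c_u+c_{u'}$. Likewise, $\iota$ gives
a transversal of $\I$ with factor set $0$.
\end{proof}

\section{The Chasles relation and internal commutative monoids}\label{sec:chasles}

The functor $d$ is first introduced in \cite[Section 6]{AMR} by means of a coequaliser, with
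values in $\CMon(\ccExt)$, the category of internal commutative monoids. We check that
Theorem~\ref{thm:main} covers this version as well.

For $\E$ in $\ccExt$, let $R\subseteq X^2$ consist of the pairs $(x,b+x)$ and let
$P\subseteq X^3$ consist of the triples $(x,a+x,b+a+x)$, where $a,b\in K$. The parameters
$a,b$ are unique by Lemma~\ref{lem:action}. By \eqref{eq:action}, the sum of the triples with
parameters $(x,a,b)$ and $(y,a',b')$ has parameters $(x+y,\,a+f(x)\ast a',\,b+f(x)\ast b')$,
and similarly for pairs. So $P$ and $R$ are monoids, and there are homomorphisms
$P\rightrightarrows R$ sending the triple above to
\begin{equation}\label{eq:chasles}
(x,\,b+x)\qquad\text{and}\qquad(a+x,\,b+a+x).
\end{equation}
They form the \emph{Chasles relation}. For an extension of groups, $R$ is the kernel pair of
$f$ and they send $(x,y,z)$ to $(x,x-y+z)$ and $(y,z)$, as in \cite{Bourn}. The direction of
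$\E$ in \cite{AMR} is their coequaliser, with the projection to $M$ induced by $f$ and the
section induced by the diagonal of $X$. Write $K\rtimes M$ for the middle monoid of the
extension $\E_0$ given by the zero cocycle.

\begin{proposition}
The map $\gamma\colon R\to K\rtimes M$, $\gamma(x,b+x)=(b,f(x))$, is a coequaliser of the
Chasles relation. It is natural in $\E$ and compatible with the projections and sections.
\end{proposition}

\begin{proof}
By the addition rule for parameters, $\gamma$ is a surjective homomorphism, and it
identifies the two pairs in \eqref{eq:chasles}. Conversely, any pair with image $(b,m)$ has
the form $(a+u_m,b+a+u_m)$, for a fixed transversal $u$, and so is related to
$(u_m,b+u_m)$. Hence the fibres of $\gamma$ are the classes of the equivalence relation
generated by \eqref{eq:chasles}. The last assertion is read off from the formula for
$\gamma$.
\end{proof}

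\begin{proposition}
The functors $D$ and $d$ induce equivalences
\[ \CMon(\SExt)=\CMon(\smExt)\simeq\Smod,\qquad\CMon(\ccExt)\simeq\cSmod, \]
under which $K$ corresponds to $K\rtimes M$, with unit $m\mapsto(0,m)$.
\end{proposition}

\begin{proof}
Let $\mathcal{E}=\smExt$. By Proposition~\ref{prop:key}, a morphism $\one\to\E$ is a
transversal with factor set $0$, and between two extensions equipped with such transversals
every $\alpha$ has exactly one lifting which respects them. Together with the existence of
$\E_0$, this says that $D$ induces an equivalence from the coslice category
$\one/\mathcal{E}$ to $\Smod$. An internal monoid is pointed by its unit, and its
multiplication and its morphisms respect the points. Therefore
\[ \CMon(\mathcal{E})\cong\CMon(\one/\mathcal{E})\simeq\CMon(\Smod). \]
A homomorphism $\omega\colon K\times K\to K$ with $\omega(a,0)=a=\omega(0,a)$ must be the
sum, so $\CMon(\Smod)\cong\Smod$. The same argument applies to $d$.

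Finally, products in $\SExt$ are pullbacks over $M$ as well. The multiplication of an
internal monoid in $\SExt$ restricts to such an $\omega$ on its kernel, whence
$a+b=\omega\big((0,b)+(a,0)\big)=b+a$. Its unit gives representatives $s_m$ with
$s_m+s_n=s_{mn}$, and cancelling $s_{mn}$ in \eqref{eq:comp}, with $x=s_m$ and $y=s_n$,
shows that $\ast$ is an action. So it lies in $\mathcal{E}$.
\end{proof}

\section{Comparison of the two cohomology monoids}\label{sec:H2}

The monoid $H^2(M,K)$ of \cite[Section 3]{P} is the quotient of the monoid of cocycles in
which $c$ and $c'$ are identified when
\begin{multline}\label{eq:rho}
c(m,n)+m\ast g_1(n)+g_1(m)+g_2(mn)\\=c'(m,n)+m\ast g_2(n)+g_2(m)+g_1(mn)
\end{multline}
for some $g_1,g_2\colon M\to K$ vanishing at $1$ and all $m,n\in M$.

\begin{example}
Let $M=\{1,t\}$ with $t^2=1$ act trivially on the cancellative monoid $K=\mathbb{N}$. A
cocycle is determined by $r=c(t,t)$, and every $r\in\mathbb{N}$ occurs. As
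$U(\mathbb{N})=0$, Corollary~\ref{cor:H} gives $\mathrm{SExt}(M,\mathbb{N})\cong\mathbb{N}$.
On the other hand, \eqref{eq:rho} reduces to $r+2g_1(t)=r'+2g_2(t)$, so that
$H^2(M,\mathbb{N})\cong\mathbb{Z}/2$. Concretely, $r=0$ and $r=2$ have the same class in
$H^2$, but the first extension has a non-zero invertible element and the second has none.
\end{example}

What does hold is the following, which translates the comparison maps of
\cite[Section 3]{P} into the language of the cofibration $d$.

\begin{proposition}
Let $K$ be a cancellative semimodule and let $j\colon K\rightarrowtail G$ be its group
completion, with the induced action. Taking factor sets gives a surjective homomorphism
$\mathrm{SExt}(M,K)\to H^2(M,K)$. Two extensions have the same image if and only if the
codomains of their liftings of $j$ are isomorphic in $d^{-1}(G)$.
\end{proposition}

\begin{proof}
Read in $G$, condition \eqref{eq:rho} says that $jc'=jc+\delta(g_1-g_2)$, and every map
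$g\colon M\to G$ with $g(1)=0$ is such a difference $g_1-g_2$. So $H^2(M,K)$ is identified
with the image of $\mathcal{H}^2(M,K)\to\mathcal{H}^2(M,G)$, $[c]\mapsto[jc]$. If $c$ is a
factor set of $\E$, then $jc$ is a factor set of the codomain of its lifting of $j$. It
remains to apply Corollary~\ref{cor:H} to $K$ and to $G$.
\end{proof}

\appendix
\section{Monomorphisms and regular epimorphisms}\label{app}

The result proved in the appendix of \cite{AMR} also follows from
Proposition~\ref{prop:key}.

\begin{proposition}
A morphism of $\smExt$, or of $\ccExt$, is a monomorphism (respectively, a regular
epimorphism) if and only if its direction is one.
\end{proposition}

\begin{proof}
In $\Smod$ and $\cSmod$, as in any quasivariety, the monomorphisms are the injections and
the regular epimorphisms are the surjections. Let $\varphi\colon\E\to\E'$ lie over $\alpha$,
let $u$ be a transversal of $\E$ with factor set $c$, and let
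$\pi_1,\pi_2\colon L\rightrightarrows K$ be the kernel pair of $\alpha$. Then $(c,c)$ is a
cocycle with values in $L$. By Proposition~\ref{prop:key}, $\pi_1$ and $\pi_2$ lift to
morphisms $p_1,p_2\colon\E_{(c,c)}\rightrightarrows\E$ which send one and the same
transversal to $u$. By the same proposition, a morphism $\chi$ with domain $\E$ satisfies
$\chi p_1=\chi p_2$ if and only if $(D\chi)\pi_1=(D\chi)\pi_2$. In particular
$\varphi p_1=\varphi p_2$.

If $\varphi$ is a monomorphism, then $p_1=p_2$, so $\pi_1=\pi_2$ and $\alpha$ is injective.
If $\alpha$ is injective, so is $\varphi$, by \eqref{eq:phi}.

If $\alpha$ is surjective, it is the coequaliser of $\pi_1,\pi_2$, and then $\varphi$, being
cocartesian, is the coequaliser of $p_1,p_2$. Conversely, lifting the corestriction
$K\to\alpha(K)$ shows that $\varphi$ factors through a morphism over the inclusion
$\alpha(K)\subseteq K'$, which is a monomorphism by the above. If $\varphi$ is a regular
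epimorphism, this monomorphism is invertible, and $\alpha$ is surjective.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AMR} S.~Ambra, A.~Montoli and D.~Rodelo, \emph{The direction functor for Schreier
extensions of monoids}, arXiv preprint, February 2026.

\bibitem{Bourn} D.~Bourn, \emph{Baer sums and fibered aspects of Mal'cev operations}, Cah.
Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{40} (1999), 297--316.

\bibitem{CMM} A.~S.~Cigoli, S.~Mantovani and G.~Metere, \emph{On pseudofunctors sending
groups to 2-groups}, arXiv:2112.08695.

\bibitem{ML} S.~Mac~Lane, \emph{Homology}, Springer, 1963.

\bibitem{Manuell} G.~Manuell, \emph{Monoid extensions and the Grothendieck construction},
arXiv:2112.10288.

\bibitem{MMS} N.~Martins-Ferreira, A.~Montoli and M.~Sobral, \emph{The Nine Lemma and the
push forward construction for special Schreier extensions of monoids with operations},
Semigroup Forum \textbf{97} (2018), 325--352.

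\bibitem{P} A.~Patchkoria, \emph{Cohomology monoids of monoids with coefficients in
semimodules II}, arXiv:1703.09262.

\bibitem{Pir1} I.~Pirashvili, \emph{Grothendieck's theory of fibred categories for monoids},
arXiv:2402.11644.

\bibitem{Pir2} I.~Pirashvili, \emph{Deformation theory of monoid schemes II: precartesian
coextensions of commutative monoids}, arXiv:2608.17101.

\bibitem{Redei} L.~R\'edei, \emph{Die Verallgemeinerung der Schreierschen
Erweiterungstheorie}, Acta Sci. Math. (Szeged) \textbf{14} (1952), 252--273.

\end{thebibliography}

\end{document}
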